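\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ob}{\overline}
\newcommand{\cl}[1]{\mathsf{#1}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{The permutation clones on a two-element set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation clones are the classes of reversible gates closed under circuits without ancillas. We classify all
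permutation clones on $\{0,1\}$ up to finitely many arities. In large arities, such a clone either coincides with
one of 22 affine clones, or contains an explicit product of alternating groups and wreath products, over which it
is determined by a small $2$-group. For clones closed under the use of borrowed bits the classification is exact.
There are continuum many of them, and all but 24 are indexed by six numerical parameters and a vector space of
polynomials over~$\FF$. We deduce a completeness criterion, a polynomial-time membership test, and a new proof of
the non-affine part of the Aaronson--Grier--Schaeffer classification.
\end{abstract}

\section{Introduction}

Post~\cite{post} determined all clones on a two-element set, that is, all classes of Boolean functions computed by
circuits over some basis. Only seven of these clones contain both constants. The rest of Post's lattice describes
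what a basis can do when constants are not supplied for free.

In reversible computing, gates are permutations of $B^n$, and the classes closed under circuits are called
\emph{permutation clones}. Je\v r\'abek~\cite{jer} proved that they are the closed sets of a Galois connection
with weight functions valued in commutative monoids. This tells us the form of the invariants, but not which
classes exist. For $B=\{0,1\}$, Aaronson, Grier, and Schaeffer~\cite{ags} found all classes that are also closed
under the \emph{ancilla rule}, which supplies constant bits provided they are restored at the end. Their theorem is
the reversible counterpart of the seven clones with constants.

Much less was known without constants. Particular bases have been studied, for example by Shende et
al.~\cite{spmh} and Xu~\cite{xu}. Xu considered \emph{borrowed bits}, auxiliary wires whose unknown initial value
must be restored, and showed by a parity argument that they do not let the Fredkin gate generate all conservative
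gates. Boykett, Kari, and Salo~\cite{bks} proved that, for any conservation law, the gates that are even on each
of its classes are finitely generated. Boykett~\cite{boy-max} found the maximal permutation clones on $\{0,1\}$,
and left open the corresponding question for clones closed under borrowing. He later showed that exactly 13
permutation clones on $\{0,1\}$ are defined by relations~\cite{boy-rel}.

In this paper we give the reversible counterpart of the whole of Post's lattice. Every permutation clone $C$ on
$\{0,1\}$ falls into one of two cases.
\begin{itemize}
\item All gates of $C$ are affine. Then $C$ agrees in all large arities with one of 22 clones
(Theorem~\ref{thm:affine}).
\item Otherwise, $C$ lies in a clone $F$ from an explicit countable list, its \emph{frame}. In all large
arities~$n$ it contains an explicit normal subgroup $E_n$ of the $n$-ary part $F_n$, and $F_n/E_n$ is a $2$-group
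that essentially records signs of permutations (Theorem~\ref{thm:main}). Every choice of subgroups of these
quotients that is compatible with adding a wire occurs (Proposition~\ref{prop:converse}).
\end{itemize}
The exception of finitely many arities is to be expected, since any subgroup of $\Sym(B^n)$ containing the wire
permutations is the $n$-ary part of some clone. It disappears when borrowed bits are allowed:
Theorem~\ref{thm:borrow} lists each borrow closed clone exactly once.

We do not use the classification in~\cite{ags}, and its non-affine part follows from our results in a few lines.
The main step is to turn any non-affine gate into a nontrivial gate that moves a tiny fraction of its inputs.
Known theorems on primitive permutation groups then produce alternating groups. Two of these theorems depend on
the classification of finite simple groups, which is not needed in~\cite{ags}.

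The paper is organized as follows. Section~\ref{sec:examples} illustrates the invariants that appear in the
absence of ancillas, and Section~\ref{sec:prelim} fixes notation and quotes the group theory we need. Non-affine
and affine clones are classified in Sections \ref{sec:nonaffine} and~\ref{sec:affine}. Section~\ref{sec:borrow}
treats borrowed bits and applications, and Section~\ref{sec:concl} lists some open problems.

\section{Initial examples}\label{sec:examples}

With ancillas, the only invariants of non-affine gates are the Hamming weight, its residues, and the property of
either preserving or reversing its parity~\cite{ags}. The following examples show what else can happen without
ancillas. The classification will say that there is nothing more.

\begin{Exm}\label{ex:toffoli}
The Toffoli gate exchanges $110$ and $111$. A circuit of Toffoli gates can change the Hamming weight of a word only
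if the word has at least two ones. Thus a conservation law may hold near one end of the cube and fail elsewhere.
\end{Exm}

\begin{Exm}\label{ex:fredkin}
For $k\ge1$, consider the gate that exchanges $1^k01$ and $1^k10$; the case $k=1$ is the Fredkin gate. On words
with at most $k$ ones, any circuit of these gates and swaps acts as a permutation of wires. It does so on words
with at most one zero as well, but the two wire permutations may differ.
\end{Exm}

\begin{Exm}
Let $f$ exchange $110000$ with $101000$, exchange the complements of these two words, and exchange $111000$ with
$110100$. Circuits over $f$ commute with complementation on words with at most two ones, but not in general.
\end{Exm}

\begin{Exm}\label{ex:sign}
Let an $n$-ary gate preserve Hamming weight, and let $\varepsilon_k\in\FF$ be its sign on the words with $k$ ones.
Adding an idle wire replaces $\varepsilon_k$ by $\varepsilon_k+\varepsilon_{k-1}$. Hence the polynomial
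\[\sum_k\varepsilon_k\,p^k(1+p)^{n-k}\in\FF[p]\]
is unaffected by idle wires, and it is additive under composition. It equals $p(1+p)$ for a swap, and
$p^{k+1}(1+p)$ for the gates in Example~\ref{ex:fredkin}. So none of these gates can be built from the others and
swaps, however many bits we borrow. This is the parity argument of \cite{xu,bks} in polynomial notation.
\end{Exm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutation clones}

Let $B=\{0,1\}$. For a word $x\in B^n$ and $a\in B$, let $|x|_a$ be the number of occurrences of $a$ in~$x$. We
write $|x|=|x|_1$ for the Hamming weight and $\ob x$ for the complement of~$x$. A \emph{layer} is the set of all
words of a given length and Hamming weight. If a set $O$ of words satisfies $O=\ob O$, then $O/{\pm}$ denotes the
set of its pairs $\{x,\ob x\}$.

An $n$-ary \emph{gate} is a permutation of $B^n$. The group of \emph{wire permutations} is denoted $S_n$. A
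\emph{rewiring} of a gate is its conjugate by a wire permutation, and a \emph{padding} of $f$ is
$f\times\id\times\dots\times\id$, where $\id$ is the identity on~$B$. A gate is \emph{conservative} if it preserves
Hamming weight, and \emph{self-dual} if it commutes with complementation. It \emph{flips parity} if $|f(x)|-|x|$
is odd for all~$x$.

\begin{Def}
A \emph{permutation clone}, or just \emph{clone}, is a set $C=\bigcup_nC_n$ of gates that is closed under padding,
where each $C_n$ is a group with $S_n\le C_n\le\Sym(B^n)$. It is \emph{borrow closed} if $f\times\id\in C$ implies
$f\in C$. It is a \emph{master clone} if it contains every gate $f$ for which there are $g\in C$ and a word $u$
with $g(xu)=f(x)u$ for all~$x$. A clone is \emph{affine} if all its gates are affine over~$\FF$.
\end{Def}

Permutation clones and master clones are as in~\cite{jer}. Master clones are the classes of~\cite{ags}, and they
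are borrow closed. The phrase ``for large~$n$'' means for all $n$ above a bound that depends on the clone under
discussion.

\subsection{Permutation groups}

We write $G'$ for the commutator subgroup of~$G$.

\begin{Thm}\label{thm:prim}
Let $G$ be a primitive permutation group on a set $\Omega$ of size~$N$.
\begin{enumerate}
\item\label{it:jordan} \textup{(Jordan, see \cite[\S3.3]{dm})} If a nonidentity element of $G$ moves at most $\mu$
points, and $N$ is large enough in terms of~$\mu$, then $G\ge\Alt(\Omega)$.
\item\label{it:maroti} \textup{(Mar\'oti \cite{mar})} If $G$ does not contain $\Alt(\Omega)$, then
$|G|<50N^{\sqrt N}$.
\item\label{it:ls} \textup{(Liebeck and Saxl \cite{ls})} If a nonidentity element of $G$ moves fewer than $N/3$
points, then for some $v$, $b$, and $1\le k\le v/2$, we can identify $\Omega$ with the set of $b$-tuples of
$k$-subsets of a $v$-element set so that $\Alt(v)^b\le G\le\Sym(v)\wr\Sym(b)$ in the product action.
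\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem:indep}
Let $G$ act on pairwise nonisomorphic finite $G$-sets $\Omega_i$, $i<k$, of size at least~$7$. If $G$ induces at
least $\Alt(\Omega_i)$ on each of them, then it induces at least $\prod_i\Alt(\Omega_i)$ on their disjoint union.
\end{Lem}
\begin{proof}
The image of $G'$ is a subdirect product of the simple groups $\Alt(\Omega_i)$. By Scott's lemma~\cite{scott}, it
is a direct product of diagonal subgroups. Suppose one of these involves two indices $i\ne j$. The isomorphism
$\Alt(\Omega_i)\simeq\Alt(\Omega_j)$ it provides is induced by a unique bijection $\Omega_i\to\Omega_j$. As $G$
normalizes $G'$, uniqueness makes this bijection $G$-equivariant, a contradiction.
\end{proof}

\section{Non-affine clones}\label{sec:nonaffine}

\subsection{Types and frames}

\begin{Def}\label{def:type}
The \emph{type} of a clone $C$ is the tuple $\tau=(m;t_0,t_1;r_0,r_1;s)$ given by
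\begin{align*}
m&=\gcd\{|f(x)|-|x|:f\in C,\ x\text{ an input of }f\},\\
t_a&=\min\{|x|_a:|f(x)|\ne|x|\text{ for some }f\in C\},\\
r_a&=\min\{k:\text{some $f\in C$ agrees with no wire permutation on }\{x:|x|_a\le k\}\},\\
s&=\min\{|x|:f(\ob x)\ne\ob{f(x)}\text{ for some }f\in C\},
\end{align*}
where $\min\varnothing=\infty$. We put $t=\min(t_0,t_1)$ and $r=\min(r_0,r_1)$. The clone is \emph{of parity type}
if each of its gates preserves or flips the parity of $|x|$, and some gate flips it.
\end{Def}

A gate and its paddings contribute the same values to these parameters. For $r_a$, note that a wire permutation
agreeing with $f\times\id$ on the words with $|x|_a=1$ fixes the last wire. Thus the type depends only on the
groups $C_n$ for large~$n$.

\begin{Def}
A tuple $\tau$ with $m\in\{0,1,2,\dots\}$ and the other entries in $\{0,1,\dots,\infty\}$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $t_0=t_1=\infty$ if $m=0$, and both are finite otherwise.
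\item[(A2)] Each $r_a$ is finite, and $\min(2,t_a)\le r_a\le t_a$.
\item[(A3)] One of the following holds: $s=\min(1,t)$; or $2\le s=r$; or $r_0=r_1<s\le t$ with $s$ finite; or
$s=\infty$, $t_0=t_1$, and $r_0=r_1$.
\end{itemize}
For admissible~$\tau$, let $F(\tau)$ consist of the gates $f$ such that for both $a\in B$:
\begin{itemize}
\item[(F1)] $|f(x)|\equiv|x|\pmod m$ for all $x$, where congruence modulo $0$ is equality.
\item[(F2)] $|f(x)|=|x|$ whenever $|x|_a<t_a$.
\item[(F3)] $f$ agrees with some wire permutation on $\{x:|x|_a<r_a\}$.
\item[(F4)] $f(\ob x)=\ob{f(x)}$ whenever $|x|_a<s$.
\end{itemize}
Let $P^0$ consist of the gates that preserve or flip parity, and $P^\infty$ of the self-dual gates in~$P^0$. The
\emph{frames} are the sets $F(\tau)$, $P^0$, and $P^\infty$. The \emph{core} of $F(\tau)$ is the sequence of
groups $E_n=F(\tau)_n'$. The core of $P^s$ is defined to be that of its parity-preserving part $F(2;0,0;0,0;s)$.
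\end{Def}

Each frame is a borrow closed clone. Here (F4) is preserved by composition because either $s=\infty$ or $s\le t$.

Let us describe the groups $F(\tau)_n$. Two words of the same length are in the same \emph{class} if they have the
same Hamming weight, or if their Hamming weights are congruent modulo~$m$ and both words satisfy $|x|_0\ge t_0$ and
$|x|_1\ge t_1$. For large $n$, there are $m$ \emph{big} classes in $B^n$, each a union of many layers. The other
classes are the single layers with $|x|_a<t_a$ for some~$a$. The \emph{free} classes are those that remain after
we discard
\begin{itemize}
\item the classes with only one word,
\item the layers with $2\le|x|_a<r_a$ for some $a$, and
\item one member of each pair of distinct classes $O,\ob O$ to which (F4) applies (if they are layers, the one
with more ones).
\end{itemize}
Call a class $O$ \emph{paired} if $s=\infty$ and $O=\ob O$. There are at most two such classes. If $O$ is paired,
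put $\Omega_O=O/{\pm}$, and let $\Gamma_O\simeq\Sym(2)\wr\Sym(\Omega_O)$ be the group of permutations of $O$ that
commute with complementation. Otherwise put $\Omega_O=O$ and $\Gamma_O=\Sym(O)$.

\begin{Lem}\label{lem:frame}
For admissible $\tau$ and large $n$, restriction to the free classes is an isomorphism
$F(\tau)_n\simeq\prod_{O\text{ free}}\Gamma_O$.
\end{Lem}
\begin{proof}
Conditions (F1) and (F2) say that every class is invariant. If $r_a\ge2$, any permutation of the layer $|x|_a=1$
comes from a unique wire permutation, and (F3) says that this wire permutation also gives the action on the layers
with $2\le|x|_a<r_a$. Condition (F4) says that the action on $\ob O$ is the mirror image of the action on~$O$, for
the classes to which it applies. The last two requirements overlap only if $s\ge2$. In that case (F4) makes the
two wire permutations equal, and by (A3), for each $k<s$ we have $k<r_0$ iff $k<r_1$. So they are consistent.
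\end{proof}

Thus $E_n\simeq\prod_O\Gamma_O'$. For unpaired $O$, we have $\Gamma_O'=\Alt(O)$. For paired~$O$, the subgroup
$\Gamma_O'$ has index~$4$ and consists of the elements that are even both on $O$ and on~$\Omega_O$. Consequently
$F(\tau)_n/E_n$ is a vector space over~$\FF$. Its coordinates are the signs $\sgn_O$ for free~$O$, together with
$\sgn_{O/\pm}$ for paired~$O$. Writing $O^a=\{x:xa\in O\}$, which is a union of classes, we have
\begin{equation}\label{eq:pad}
\sgn_O(f\times\id)=\sgn_{O^0}(f)+\sgn_{O^1}(f),\qquad\sgn_{O/\pm}(f\times\id)=\sgn_{O^0}(f).
\end{equation}
The quotients $P^s_n/E_n$ are $2$-groups of order at most~$32$.

\subsection{Orbits and blocks}

\begin{Lem}\label{lem:orbits}
Let $C$ be any clone. For large $n$, the orbits of $C_n$ are the classes determined by $m$, $t_0$, and~$t_1$.
\end{Lem}
\begin{proof}
The layers with $|x|_a<t_a$ are mapped into themselves, hence onto themselves. It follows that all classes are
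invariant. Each layer lies within one orbit, which settles the case $m=0$.

Let $m>0$. Fix finitely many pairs $(f,x)$ with $f\in C$, including witnesses for $t_0$ and~$t_1$, such that the
differences $\delta=|f(x)|-|x|$ have greatest common divisor~$m$. Let $\ell$ bound the arities. By appending bits
to $x$ or to $f(x)$, we see that each layer $k$ with $\ell\le k\le n-\ell$ is in the same orbit as the layers
$k\pm\delta$. Hence there is a constant $L\ge\ell$ such that the layers $k$ and $k+m$ are in the same orbit
whenever $L\le k\le n-L$.

The witness for $t_1$ has $\delta>0$, since the layers below $t_1$ are invariant. It joins each layer $k$ with
$t_1\le k\le n-\ell$ to the layer $k+\delta$. The witness for $t_0$ works symmetrically. Thus every layer of a big
class is joined to a layer between $L$ and $n-L$.
\end{proof}

\begin{Lem}\label{lem:adm}
The type $\tau$ of a non-affine clone $C$ is admissible, and $C\subseteq F(\tau)$. Moreover, for large~$n$, the set
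$D=\{x:f(\ob x)=\ob{f(x)}\text{ for all }f\in C_n\}$ equals $\{x:\min(|x|_0,|x|_1)<s\}$.
\end{Lem}
\begin{proof}
Condition (A1) is clear. Each $r_a$ is finite because $C$ contains a gate that is not a wire permutation, and
$r_a\le t_a$ because wire permutations are conservative. A gate preserving the layers with $|x|_a\le1$ agrees on
them with a wire permutation. This gives (A2).

If $s=\infty$, all gates are self-dual, so $t_0=t_1$, $r_0=r_1$, and $D=B^n$. Let $s$ be finite, with witness
$(f,x)$. The paddings of $f$ fail to commute with complementation at all words $xy$ and $\ob xy$. For large~$n$,
these words meet every layer from $s$ to $n-s$. The set $D$ is $C_n$-invariant: if $x\in D$ and $g,h\in C_n$, then
$g(\ob{h(x)})=gh(\ob x)=\ob{gh(x)}$. Therefore $D$ is as stated, and Lemma~\ref{lem:orbits} gives $s\le t$.

If $t\ge1$, the constant words are fixed, so $s\ge1$. If $s\ge2$, then $r\ge2$, and each gate induces the same wire
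permutation at both ends of the cube. Hence $s\ge r$. If $s>r$, then a gate agrees with a wire permutation on
$\{x:|x|_0\le r\}$ iff it does on $\{x:|x|_1\le r\}$, so $r_0=r_1$. This proves (A3). The inclusion
$C\subseteq F(\tau)$ holds by the definition of~$\tau$.
\end{proof}

The argument with roots of unity in the next proof is taken from~\cite{ags}.

\begin{Lem}\label{lem:shift}
Suppose that a clone with parameters $m,t_0,t_1$ contains $g\times g^{-1}$. Then either $g$ satisfies \textup{(F1)}
and \textup{(F2)}, or $m=2$, $t_0=t_1=0$, and $g$ flips parity.
\end{Lem}
\begin{proof}
The gate $g\times g^{-1}$ maps $(x,g(y))$ to $(g(x),y)$. Hence $|g(x)|-|x|$ has a constant residue $j$
modulo~$m$. If $m=0$, summing over $x$ gives $j=0$. If $m\ge3$, let $\zeta$ be a primitive $m$th root of unity, and
$n$ the arity of~$g$. Then
\[(1+\zeta)^n=\sum_x\zeta^{|g(x)|}=\zeta^j(1+\zeta)^n,\]
so $j\equiv0$. Thus (F1) holds unless $m=2$ and $g$ flips parity.

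If $t_a>0$, then $g\times g^{-1}$ fixes the word not containing~$a$. So $g$ fixes the word $c\in B^n$ not
containing~$a$, and does not flip parity. Applying $g\times g^{-1}$ to $(x,c)$ gives (F2) for~$a$.
\end{proof}

\begin{Lem}\label{lem:blocks}
Let $C$ be non-affine and not of parity type, let $n$ be large, and let $O$ be a class with more than one word. The
only possible nontrivial block system of $C_n$ on $O$ is the partition into complementary pairs. Consequently,
$C_n$ is primitive on~$\Omega_O$.
\end{Lem}
\begin{proof}
Let $N_n$ be the normal closure of $S_n$ in~$C_n$. These groups form a clone $N\subseteq C$. For $g\in C$, the gate
$g\times g^{-1}$ is a commutator of a padding of $g$ with the wire permutation exchanging the two halves, so it
lies in~$N$. Apply Lemma~\ref{lem:shift} to~$N$. The exceptional case would make $C$ of parity type. Hence $N$ and
$C$ have the same $m,t_0,t_1$, and $N_n$ is transitive on $O$ by Lemma~\ref{lem:orbits}.

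Suppose a block contains a nonconstant word $x$ and a word $y\notin\{x,\ob x\}$. Then $x$ is not constant on both
level sets of~$y$, so some swap of two wires fixes $y$ and moves~$x$. Thus the block contains two words of the
layer of $x$ at distance two. The block system is $S_n$-invariant, so every two such words share a block, and our
block contains the whole layer of~$x$.

It follows that blocks of size two are complementary pairs, and that larger blocks are unions of layers. In the
latter case $S_n$ fixes every block. Then so does~$N_n$, and there is only one block. Finally, by
Lemma~\ref{lem:adm}, the complementary pairs form a block system on $O$ exactly when $O$ is paired.
\end{proof}

\subsection{Alternating groups}

The next lemma is where non-affine gates part ways with affine ones, as a nonidentity affine gate moves at least
half of its inputs. The use of commutators to shrink supports goes back to Bochert (see~\cite[\S3.3]{dm}).

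\begin{Lem}\label{lem:small}
For every $\varepsilon>0$, a non-affine clone contains a nonidentity gate that moves less than an
$\varepsilon$-fraction of its inputs.
\end{Lem}
\begin{proof}
For a gate $h$, let $\alpha(h)$ be the probability that changing the first input bit changes the first output bit,
and put $\beta(h)=\alpha(h^{-1})$. Whether the change occurs depends only on the other input bits; call these
\emph{sensitive} if it does. A non-affine gate has an output bit with a nonconstant partial derivative. Composing
with wire permutations, we obtain $h$ in the clone with $0<\alpha(h)<1$.

Let $g*h$ be the gate that applies $g$ and then~$h$, where the two gates share their first wire and no other. By
independence, $\alpha(g*h)=\alpha(g)\alpha(h)$, and likewise for~$\beta$. If $\beta(h)=1$, replace $h$ by
$h*h^{-1}$. Now $0<\alpha(h)<1$ and $\beta(h)<1$. Passing to a $*$-power, we may assume that
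$0<\alpha(h)<\varepsilon$ and $\beta(h)<\varepsilon$.

Take distinct wires $c,y,z$ and two further disjoint tuples of wires $X,Y$. Let $h_X$ and $h_Y$ be copies of $h$ on
$(c,X)$ and $(c,Y)$, respectively. Put
\[f=h_X\circ(c\ y)\circ h_X^{-1},\qquad g=h_Y^{-1}\circ(c\ z)\circ h_Y.\]
The gate $f$ changes the bit on $c$ with probability $\alpha(h)/2$, and $g$ does so with probability $\beta(h)/2$.
The two gates share only the wire~$c$. Hence $fg(w)=gf(w)$ for every word $w$ on which neither of them changes~$c$,
and their commutator moves less than an $\varepsilon$-fraction of all words.

To see that $fg\ne gf$, choose the bits on $(c,X,y)$ so that $f$ changes~$c$, and choose sensitive bits on~$Y$. The
gate $g$ writes the first output bit of $h_Y$ to the wire~$z$. The final bit on $z$ therefore depends on whether
$f$ was applied before~$g$ or after it.
\end{proof}

\begin{Prop}\label{prop:alt}
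Let $C$ be non-affine and not of parity type. For large $n$ and every free class~$O$, the group $C_n$ induces at
least $\Alt(\Omega_O)$ on~$\Omega_O$.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:blocks}, the action on $\Omega=\Omega_O$ is primitive.

\emph{Big classes.} Here $N=|\Omega|\ge2^n/(4m)$ for large~$n$. Fix a gate from Lemma~\ref{lem:small} with
$\varepsilon=1/(400m)$. Its $n$-ary padding moves fewer than $N/100$ points of~$\Omega$. It moves at least one,
since $O$ contains extensions of any given word, and the padding does not change the last bit. Thus
Theorem~\ref{thm:prim}\ref{it:ls} applies. In other words, $C_n$ permutes a set of $vb$ \emph{atoms}, divided into
$b$ groups of size~$v$, and the points of $\Omega$ are the sets with exactly $k$ atoms in each group. It suffices
to show that $kb=1$.

If an element moves an atom, it moves every point that contains this atom but not its image. Such points make up
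at least a fraction $(k/v)(1-k/v)\ge k/(2v)$ of~$\Omega$. Therefore $v/k>50$. From
$2^n\ge\binom vk^b\ge50^{kb}$ we get $kb<n/5$.

Call a point \emph{balanced} if it is represented by a word $x$ with $|x|_0,|x|_1\ge n/4$. At least $N/2$ points
are balanced. For such $x$, let $A(x)\le S_n$ be the product of the alternating groups on the zeros and on the ones
of~$x$. This group fixes the point, so it permutes the $kb$ atoms of the point. Its two simple factors are too
large to act nontrivially on fewer than $n/5$ elements, so it fixes each of these atoms.

Suppose an atom lies in three balanced points. Two of them are represented by words $x$ and
$y\notin\{x,\ob x\}$. Some level set of $y$ meets both level sets of~$x$, so $A(x)$ and $A(y)$ generate~$S_n'$.
Hence the atom is fixed by~$S_n'$. But no balanced point is fixed by~$S_n'$. So every balanced point contains an
atom that lies in at most two balanced points, and $N/2\le2vb$. If $kb\ge2$, then $N\ge\binom v2$ and
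$b\le\log_2N$, which contradicts this inequality for large~$n$.

\emph{Layers.} On a layer with $|x|_a=1$, the wire permutations already induce the full symmetric group. By the
symmetry between $0$ and~$1$, it remains to find a constant $d$ such that the conclusion holds for all layers with
$k$ ones and $l$ zeros, where $r_1\le k<t_1$ and $l\ge d$. Note that $k\ge2$ by (A2). We proceed by induction
on~$k$.

Let $k=r_1$. Composing a witness for $r_1$ with a wire permutation, we obtain $f\in C$ that fixes all words with
fewer than $k$ ones, but moves a word with $k$ ones. A padding of $f$ moves a word with $k$ ones only if all these
ones are on the wires of~$f$. So it moves a bounded nonzero number of words of the layer, and
Theorem~\ref{thm:prim}\ref{it:jordan} applies if $d$ is large enough.

Assume the conclusion for $(k,l)$, and let $k+1<t_1$. Put $n=k+l$ and $N=\binom nk\ge\binom n2$. The group induced
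by $C_n$ on the layer $(k,l)$ has order at least $\frac12\lfloor N/2\rfloor!$. Let $O$ be the layer $(k+1,l)$. The
padded group $C_n\times\id$ acts in the same way on the points of $\Omega_O$ represented by words ending in~$1$.
Hence $C_{n+1}$ induces on $\Omega_O$ a primitive group of order at least $\frac12\lfloor N/2\rfloor!$. Its degree
is at most $N(n+1)/3\le N^{3/2}$. If $d$ is large enough, then $N$ is so large, for every~$k$, that the bound in
Theorem~\ref{thm:prim}\ref{it:maroti} fails. Thus the group contains $\Alt(\Omega_O)$.
\end{proof}

\subsection{The classification}

The \emph{frame of} a non-affine clone of type $\tau$ is $P^s$ if the clone is of parity type, and $F(\tau)$
otherwise. (In the first case $t=0$, so $s\in\{0,\infty\}$.) Every non-affine clone is contained in its frame.

\begin{Thm}\label{thm:main}
Let $C$ be a non-affine permutation clone on $\{0,1\}$, let $F$ be its frame, and let $(E_n)$ be the core of~$F$.
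Then
\[E_n\le C_n\le F_n\]
for all sufficiently large~$n$.
\end{Thm}
\begin{proof}
Suppose first that $C$ is of parity type. Its parity-preserving gates form a clone $C^+$, which contains
$g\times g^{-1}$ for all $g\in C$. So $C^+$ is non-affine, and it is self-dual iff $C$ is. Applying
Lemma~\ref{lem:shift} to a gate that flips parity, we see that $C^+$ has type $(2;0,0;0,0;s)$. It thus suffices to
treat~$C^+$, and we may assume that $C$ is not of parity type. Let $n$ be large, and put $G=C_n$.

We claim that the $G$-sets $\Omega_O$, for free $O$, are pairwise nonisomorphic. If a point is represented by a
word~$x$, the set of swaps fixing the point determines $\{x,\ob x\}$. So an isomorphism
$\Omega_O\to\Omega_{\tilde O}$ maps this point to one represented by $x$ or~$\ob x$. For $O\ne\tilde O$, this
forces $\tilde O=\ob O$, and the isomorphism is complementation. Then $O\subseteq D$ in the notation of
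Lemma~\ref{lem:adm}. Hence (F4) applies to~$O$, and one of $O,\tilde O$ has been discarded. This proves the claim.

By Proposition~\ref{prop:alt} and Lemma~\ref{lem:indep}, $G$ induces at least $\prod_O\Alt(\Omega_O)$. Fix a free
class~$O$. Let $H$ be the group of elements of $G$ that act trivially on $\Omega_{\tilde O}$ for all free
$\tilde O\ne O$. On each such $\tilde O$, the group $H$ induces an abelian group, since it can only exchange words
with their complements. Therefore $K=H'$ is a normal subgroup of $G$ that is trivial on all free classes other
than~$O$, and induces $\Alt(\Omega_O)$ on~$\Omega_O$. By Lemma~\ref{lem:frame}, it remains to show that $K$ induces
$\Gamma_O'$ on~$O$. This is clear unless $O$ is paired, which we now assume.

Let $U\le\FF^{\Omega_O}$ be the kernel of the action of $K$ on~$\Omega_O$, where a vector lists the pairs that are
flipped. If $U$ contains a nonconstant vector, then by $\Alt(\Omega_O)$-invariance it contains all vectors with an
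even number of ones. As $K\le\Gamma_O'$, comparing orders gives $K=\Gamma_O'$.

Otherwise $U$ is central and has order at most~$2$. Then every $3$-cycle $(i\ j\ k)$ of pairs has a unique lift of
order $3$ in~$K$, and this lift fixes the words in all other pairs. For a word $x$ in the pair~$i$, its image $y$
in the pair $j$ does not depend on~$k$. Indeed, the lift of $(k\ k'\ k'')$ conjugates the lift of $(i\ j\ k)$ to
that of $(i\ j\ k')$, and fixes $x$ and~$y$. Write $x\approx y$ in this situation, and also when $x=y$. The
relation $\approx$ is symmetric, because the lift of $(j\ i\ k)$ is inverse to that of $(i\ j\ k)$. It is
transitive, because the lifts have order~$3$. So it is an equivalence relation on $O$ with two classes. It is
$G$-invariant since $K$ is normal in~$G$, which contradicts Lemma~\ref{lem:blocks}.
\end{proof}

\begin{Prop}\label{prop:converse}
Let $F$ be a frame with core $(E_n)$, and let $n_0$ be large. For $n\ge n_0$, let $Q_n\le F_n/E_n$ be subgroups
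containing the class of a swap, such that padding maps $Q_n$ into~$Q_{n+1}$. If $F=P^s$, assume also that
$Q_{n_0}$ contains the class of a gate that flips parity. Then there is a non-affine clone $C$ with frame $F$ such
that $C_n/E_n=Q_n$ for all $n\ge n_0$.
\end{Prop}
\begin{proof}
Padding maps $E_n$ into $E_{n+1}$, and $S_n'\le E_n$. Hence the preimages of the $Q_n$, together with the groups
$S_n$ for $n<n_0$, form a clone $C\subseteq F$. It is non-affine, as $E_n$ is larger than the affine group. For
$F=P^s$, the assertion about the frame follows from that for the parity-preserving part, so let $F=F(\tau)$. We
read off the type of $C$ from Lemma~\ref{lem:frame}.

The orbits of $E_n$ are the classes, so $C$ has the given $m,t_0,t_1$, and it is not of parity type. If $r_a=t_a$,
then $r_a$ is forced by (A2) and (F3). If $r_a<t_a$, then $E_n$ induces the alternating group on the layer
$|x|_a=r_a$, so $r_a$ is again correct. If $s$ is finite, (A3) implies that one of the two layers $|x|_a=s$ lies in
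a free class. A suitable $3$-cycle in this class gives an element of $E_n$ that moves a word of this layer but
fixes its complement. So $s$ is correct as well.
\end{proof}

\begin{Rem}
Let $C$ be generated by finitely many gates, and have frame $F(\tau)$. For large $n$, the group $C_n$ consists of
those $f\in F(\tau)_n$ whose vector of signs is a linear combination of the sign vectors of a swap and of the
padded generators. These vectors are computed by~\eqref{eq:pad}.

For instance, the Fredkin gate has type $(0;\infty,\infty;2,2;1)$. With swaps, it generates for large $n$ exactly
the conservative gates whose signs on the layers $k=0,\dots,n$ lie in the $\FF$-span of $\binom{n-2}{k-1}$ and
$\binom{n-3}{k-2}$; compare \cite{bks,xu}. The Toffoli gate has type $(1;0,2;0,2;0)$. With swaps, it generates for
large $n$ the even permutations of $B^n$ that fix $0^n$ and preserve the set of unit vectors.
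\end{Rem}

\section{Affine clones}\label{sec:affine}

We identify subsets of wires with vectors over~$\FF$, and write $ij$ for $\{i,j\}$. In this section, the letters
$i,j,k,l$ stand for distinct wires, and a \emph{fresh} wire is one newly added by padding. For $\varphi\cdot u=0$,
let $T[u,\varphi]$ be the map $x\mapsto x+(\varphi\cdot x)u$. The swap of $i$ and $j$ is $T[ij,ij]$, and
\begin{gather*}
A\,T[u,\varphi]\,A^{-1}=T[Au,A^{-\mathsf T}\varphi],\\
T[u,\varphi]\,T[u',\varphi]=T[u+u',\varphi],\qquad T[u,\varphi]\,T[u,\varphi']=T[u,\varphi+\varphi'].
\end{gather*}
The following seven clones consist of linear gates. All but the first come with a distinguished gate, their
\emph{generator}.
\[
\begin{array}{lll}
\cl{Perm}&\text{permutation matrices}&\\
\cl{Mod4}&\text{matrices preserving }|x|\bmod4&T[u,u],\ |u|=6\\
\cl{Orth}&A^{\mathsf T}A=I&T[u,u],\ |u|=4\\
\cl{RC}&\text{all rows and all columns have odd weight}&T[ij,kl]\\
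\cl{Row}&\text{all rows have odd weight}&T[i,kl]\\
\cl{Col}&\text{all columns have odd weight}&T[ij,k]\\
\cl{GL}&\text{all invertible matrices}&T[i,k]
\end{array}
\]
The identity $|x+y|=|x|+|y|-2|x\cap y|$ shows that $\cl{Mod4}$ consists of the orthogonal matrices whose columns
have weight $1$ modulo~$4$. We have
\[\cl{Perm}\subset\cl{Mod4}\subset\cl{Orth}\subset\cl{RC}=\cl{Row}\cap\cl{Col}.\]
The clones $\cl{Mod4}$, $\cl{Orth}$, and $\cl{Col}$ and their generators occur in~\cite{ags}, and the case
$\cl{Orth}$ of the next lemma is known, see e.g.~\cite{jan}.

\begin{Lem}\label{lem:gen}
Each of these clones is generated by its generator, without ancillas or borrowed bits. For large $n$, the padded
generator is conjugate to a swap within the $n$-ary part of the clone.
\end{Lem}
\begin{proof}
The first claim is Gaussian elimination for $\cl{GL}$, and $\cl{Col}$ is the transpose of $\cl{Row}$. In the other
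four cases, we multiply an $n\times n$ matrix $A$, $n\ge2$, by swaps and rewired generators until it has the form
$A'\times\id$, and use induction.

Let $e$ be the last wire, and $u=Ae$ the last column. As $A$ fixes the all-ones vector, $u$ has a zero entry. If
$|u|>1$, we can decrease $|u|$ by left multiplication with a generator. We place the generator on one zero of~$u$
together with five ones for $\cl{Mod4}$, three ones for $\cl{Orth}$ and $\cl{RC}$, or two ones for $\cl{Row}$. In
the last two cases the zero is the wire~$l$. So we may assume $Ae=e$, which suffices if $A$ is orthogonal.

For $\cl{RC}$ and $\cl{Row}$, let $\varphi$ be the last row. It has odd weight and contains~$e$. Suppose it contains
two more wires $i,j$. Right multiplication by $T[v,ij]$ with $\varphi\cdot v=1$ removes them and preserves the last
column. For $\cl{Row}$, take $v=\{e\}$. For $\cl{RC}$, take $v=\{e,l\}$ with $l\notin\varphi$. Such an $l$ exists
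because the rows of $A$ are independent and sum to the all-ones vector.

For the second claim, in $\cl{Mod4}$ and $\cl{Orth}$ conjugate a swap by a generator that shares exactly one wire
with it. In $\cl{RC}$, conjugate $T[ij,ij]$ by $T[ik,ijkl]$, and in $\cl{Col}$ by $T[ik,ijk]$. The case $\cl{Row}$
follows by transposition, and in $\cl{GL}$ all transvections are conjugate.
\end{proof}

\begin{Lem}\label{lem:lin}
Every clone $L$ of linear gates agrees in all large arities with the least of the seven clones that contains it.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:gen}, it suffices to find a padding of the appropriate generator in~$L$. Let $A\in L$, let $e$ be
one of its wires, and let $e'$ be fresh. Conjugating their swap by $A\times\id$ shows that $L$ contains
$T[u,\varphi]$, where $u=Ae+e'$ and $\varphi=A^{-\mathsf T}e+e'$.

Suppose $L\subseteq\cl{Orth}$ and $L\ne\cl{Perm}$. Then $u=\varphi$, and we can choose $A,e$ with $|u|\ge4$. Take a
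rewiring $T[v,v]$ such that $|u\setminus v|=|v\setminus u|=3$. Then $u\cdot v=1$, so it conjugates $T[u,u]$ to
$T[u+v,u+v]$, the generator of $\cl{Mod4}$. If $L\not\subseteq\cl{Mod4}$, we can also arrange $4\mid|u|$.
Conjugation by the generator of $\cl{Mod4}$, placed on five wires of $u$ and a fresh wire, lowers $|u|$ by four.
Repeating this, we reach the generator of $\cl{Orth}$.

Suppose $L\not\subseteq\cl{Orth}$, and choose $A,e$ with $u\ne\varphi$. If $u\not\subseteq\varphi$, take
$i\in u\setminus\varphi$ and a fresh~$j$. Otherwise take $i\in u$ and $j\in\varphi\setminus u$; in this case $|u|$
is even, so $|\varphi|\ge3$. Either way, the swap of $i,j$ fixes $\varphi$ and adds $ij$ to~$u$. Hence
$T[ij,\varphi]\in L$. Moreover, $\varphi$ contains a wire $k\ne i,j$. Using the swap of $k$ with a fresh wire~$l$
in the same way, we get $T[ij,kl]\in L$. Thus $L_n\supseteq\cl{RC}_n$ for large~$n$.

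If $L\not\subseteq\cl{Row}$, we can choose $A,e$ with $|\varphi|$ odd. Then $u\ne\varphi$, so $T[ij,\varphi]\in L$
as before. For a fresh $k$, the gate $T[ij,\varphi+k]$ is in $\cl{RC}$, so $T[ij,k]\in L$ after padding. By
transposition, $L\not\subseteq\cl{Col}$ yields $T[i,kl]\in L$. If both cases apply, we conjugate $T[ij,k]$ by
$T[i,jl]$ and obtain $T[j,k]$.
\end{proof}

\begin{Thm}\label{thm:affine}
Every affine permutation clone on $\{0,1\}$ agrees in all large arities with exactly one of the following 22 borrow
closed clones. Each consists of all gates $x\mapsto Ax+b$ with $A\in L$ that satisfy the stated condition.
\begin{enumerate}
\item\label{it:a} $L$ is any of the seven linear clones, and $b$ is arbitrary.
\item\label{it:b} $L$ is one of the five contained in $\cl{Col}$, and $|b|$ is even.
\item\label{it:c} $L$ is any of the seven, and $b=0$.
\item\label{it:d} $L$ is $\cl{Col}$ or $\cl{GL}$, and the gate fixes the all-ones word.
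\item\label{it:e} $L=\cl{Orth}$, and the gate preserves $|x|$ modulo~$4$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $C$ be affine. By Lemma~\ref{lem:lin}, its linear parts agree in large arities with one of the seven
clones~$L$. Let $Z_n$ be the space of translations in~$C_n$. If some $Z_n$ is nonzero, then padding and rewiring
show that all later ones contain every vector of even weight. So for large $n$, the space $Z_n$ is uniformly the
whole space, the even-weight subspace, or zero. The first case is~\ref{it:a}.

Let $T[u,\varphi]$ be the generator of~$L$, if there is one. It is conjugate to a swap in~$L_n$. Lifting the
conjugating matrix to $C_n$, we see that $C_n$ contains
\[T^\varepsilon[u,\varphi]\colon x\mapsto x+(\varphi\cdot x+\varepsilon)u\]
for some $\varepsilon\in\FF$. By Lemma~\ref{lem:gen}, $C_n$ is generated by this gate, $S_n$, and~$Z_n$.

If $Z_n$ is the even-weight subspace, its $L_n$-invariance implies $L\subseteq\cl{Col}$. Then $u\in Z_n$, so we may
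take $\varepsilon=0$. This is~\ref{it:b}.

Now let $Z_n=0$. Lifts are then unique, so $\varepsilon$ does not depend on~$n$. If $\varepsilon=0$ or
$L=\cl{Perm}$, we have~\ref{it:c}. Assume $\varepsilon=1$.
\begin{itemize}
\item For $\cl{Col}$ and $\cl{GL}$, the gate $T^1[u,\varphi]$ fixes the all-ones word, and we have~\ref{it:d}.
\item For $\cl{Orth}$, it preserves $|x|$ modulo~$4$. Since no nonzero translation does so, we have~\ref{it:e}.
\item For $\cl{RC}$ and $\cl{Row}$, the product $T^1[u,jk]\,T^1[u,kl]\,T^1[u,jl]$, with $j,k,l\notin u$, is the
translation by~$u$. This contradicts $Z_n=0$.
\item For $\cl{Mod4}$, take $|u|=|v|=6$ with $|u\cap v|=3$. Conjugating $T^1[u,u]$ by $T^1[v,v]$ gives
$T^0[u+v,u+v]$. As $|u+v|=6$, this contradicts the uniqueness of lifts.
\end{itemize}
The 22 clones are distinguished by $L$, $Z_n$, and~$\varepsilon$.
\end{proof}

\section{Borrowed bits}\label{sec:borrow}

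A borrow closed clone is determined by its gates of large arity. To classify such clones, we only have to find out
which information about signs survives padding. The answer extends Example~\ref{ex:sign}. It is analogous to
Matui's signature for topological full groups~\cite{mat}.

\begin{Def}
Let $\tau$ be admissible, and put $q=1+p\in\FF[p]$. Define
\[R_\tau=\FF[p]\big/\bigl(p^{t_1}q^{t_0}(p^m+q^m)\bigr)\quad\text{if }m>0,\qquad R_\tau=\FF[p]\quad\text{if }m=0.\]
For a class $O$, the element $\mu(O)=p^{|x|_1}q^{|x|_0}\in R_\tau$ does not depend on the choice of $x\in O$. The
\emph{sign polynomial} of $f\in F(\tau)_n$ is
\[\chi(f)=\sum_O\sgn_O(f)\,\mu(O),\]
summed over all classes in~$B^n$. Let $V_\tau$ be the space of all $h\in R_\tau$ such that
\begin{equation}\label{eq:V}
h\in\{0,pq\}\pmod{p^{r_1}},\qquad h\in\{0,pq\}\pmod{q^{r_0}},\qquad h(p)\equiv h(q)\pmod{p^s}.
\end{equation}
For $s=\infty$, the last condition means equality in~$R_\tau$.
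\end{Def}

The map $\chi$ is additive under composition, and its value on a swap is~$pq$. By~\eqref{eq:pad} and $p+q=1$, it is
invariant under padding.

\begin{Lem}\label{lem:chi}
Let $f\in F(\tau)$. Then $\chi(f)=0$ iff all sufficiently long paddings of $f$ lie in the core. The image of
$\chi$ is~$V_\tau$.
\end{Lem}
\begin{proof}
Clearly $\chi$ vanishes on the core. Consider the graded ring
\[\FF[X,Y]\big/\bigl(X^{t_1}Y^{t_0}(X^m+Y^m)\bigr),\]
with no relation if $m=0$. Its part of degree $n$ has a basis indexed by the classes in~$B^n$. The vector of signs
of $f$ is thus a homogeneous element. Padding multiplies it by $X+Y$, and $\chi(f)$ is its image under
$X\mapsto p$, $Y\mapsto q$. If this image is zero, then homogenizing the divisibility relation in $\FF[p]$ shows
that the element is annihilated by a power of $X+Y$. So a padding of $f$ is even on every class. By~\eqref{eq:pad},
the next padding is also even on $O/{\pm}$ for paired~$O$, and hence lies in the core.

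For large $n$, any given $h\in R_\tau$ can be written as $\sum_O\varepsilon_O\mu(O)$, over the classes in~$B^n$.
For $j\le t_1$, the monomials $p^kq^{n-k}$ with $k<j$ form a basis modulo~$p^j$, and the remaining $\mu(O)$ vanish
modulo~$p^j$. The first condition in~\eqref{eq:V} therefore says that, on the layers with $|x|_1<r_1$, the
$\varepsilon_O$ are the signs of the identity or of a swap. The second condition is symmetric. For finite $s$, the
third says that $\varepsilon_O=\varepsilon_{\ob O}$ for the layers with $|x|_1<s$. For $s=\infty$, it says that
this equality holds for all classes once $n$ is increased sufficiently, by the previous paragraph.

By (F3) and (F4), the signs of any $f\in F(\tau)_n$ satisfy these conditions. Conversely, if the $\varepsilon_O$
satisfy them, Lemma~\ref{lem:frame} provides $f$ with these signs on the free classes. The conditions ensure that
$f$ has the right signs on the discarded classes as well.
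\end{proof}

\begin{Thm}\label{thm:borrow}
The following is a list, without repetitions, of all borrow closed permutation clones on $\{0,1\}$:
\begin{enumerate}
\item the 22 affine clones of Theorem~\ref{thm:affine};
\item $P^0$ and $P^\infty$;
\item the clones $F(\tau,W)=\{f\in F(\tau):\chi(f)\in W\}$, where $\tau$ is admissible and $W$ is a subspace of
$V_\tau$ containing~$pq$.
\end{enumerate}
\end{Thm}
\begin{proof}
Each $F(\tau,W)$ is a borrow closed clone containing the core of $F(\tau)$. It has frame $F(\tau)$ by
Proposition~\ref{prop:converse}, and its image under $\chi$ is $W$ by Lemma~\ref{lem:chi}. So the list has no
repetitions.

Let $C$ be borrow closed. If it is affine, we apply Theorem~\ref{thm:affine}. If it has frame $F(\tau)$, then
$W=\chi(C)$ is a subspace containing $pq$, and $C\subseteq F(\tau,W)$. Given $f\in F(\tau,W)$, take $g\in C$ with
$\chi(g)=\chi(f)$. After sufficient padding, $fg^{-1}$ lies in the core by Lemma~\ref{lem:chi}, and hence in $C$ by
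Theorem~\ref{thm:main}. Thus $f\in C$.

Finally, let $C$ be of parity type. Its parity-preserving part has type $\tau=(2;0,0;0,0;s)$, for which $R_\tau=0$.
By the previous paragraph, this part is all of $F(\tau)$, and so $C=P^s$.
\end{proof}

\begin{Cor}
There are continuum many borrow closed clones on $\{0,1\}$. Only countably many of them contain a non-conservative
gate, and each of these is generated by finitely many gates using borrowed bits. A conservative clone $F(\tau,W)$
is so generated iff $W$ has finite dimension.
\end{Cor}
\begin{proof}
If $m>0$, then $R_\tau$ is finite. If $m=0$, then $V_\tau$ contains $(pq)^j$ for all large~$j$, so it has continuum
many subspaces containing~$pq$. Finitely many gates of a non-affine clone suffice to witness its frame. A set of
gates with frame $F(\tau)$ generates $F(\tau,W)$, where $W$ is spanned by $pq$ and their sign polynomials. The
affine clones are finitely generated by the proof of Theorem~\ref{thm:affine}.
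\end{proof}

\begin{Cor}
Given the truth tables of gates $g_1,\dots,g_k$ and $f$, we can decide in polynomial time whether the $g_i$
generate $f$ using swaps and borrowed bits.
\end{Cor}
\begin{proof}
If the $g_i$ are affine, we find the least of the 22 clones containing them. Otherwise we compute the frame. Parity
type and the parameters $m,t_a,r_a$ can be read off the generators, since the corresponding conditions are
preserved by circuits. Let $s'$ be the value of the formula for $s$ on the generators. Then $s=\infty$ if
$s'=\infty$, and $s=\min(s',t)$ otherwise, by Lemma~\ref{lem:adm}. It remains to check that $f$ is in the frame
and, for $F(\tau)$, that $\chi(f)$ is in the span of $pq$ and the~$\chi(g_i)$.
\end{proof}

The next corollary is the reversible analogue of Post's completeness criterion. It settles the question left open
in~\cite{boy-max}. The three families of maximal master clones remain maximal, and there are exactly three more
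maximal clones, all among the relationally defined ones of~\cite{boy-rel}.

\begin{Cor}
The maximal borrow closed clones on $\{0,1\}$ are
\begin{enumerate}
\item the affine gates;
\item the gates that preserve or flip parity;
\item for each odd prime $\ell$, the gates that preserve Hamming weight modulo~$\ell$;
\item the self-dual gates;
\item the gates that fix the all-zeros word;
\item the gates that fix the all-ones word.
\end{enumerate}
A set of gates contained in none of these generates, with swaps and no auxiliary bits, every even permutation of
$B^n$ for all large~$n$.
\end{Cor}
\begin{proof}
Such a set generates a non-affine clone with frame $F(1;0,0;0,0;0)$, the clone of all gates. Its core is
$\Alt(B^n)$, so Theorem~\ref{thm:main} gives the last assertion. Every gate of the form $f\times\id$ is even, so
the set generates all gates with borrowed bits. The listed clones are proper, borrow closed, and pairwise
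incomparable.
\end{proof}

We finish by recovering the non-affine part of the classification with ancillas.

\begin{Cor}[Aaronson, Grier, and Schaeffer \cite{ags}]
A non-affine master clone on $\{0,1\}$ is either $P^0$, or the clone of all gates preserving Hamming weight
modulo~$m$ for some $m\ge0$.
\end{Cor}
\begin{proof}
Let $C$ be such a clone. Let $\tau$ be its type, or the type of its parity-preserving part if $C$ is of parity
type. It suffices to show that $C$ contains every $f$ satisfying (F1). For a word $u$, let $g_u$ map $xu$ to
$f(x)u$ and $\ob{xu}$ to $\ob{f(x)u}$, and fix all other words. If $u$ has sufficiently many zeros and ones, then
$g_u\in F(\tau)$. Let $u'\notin\{u,\ob u\}$ be a rearrangement of~$u$. Then $g_ug_{u'}^{-1}$ is a commutator of
$g_u$ with a wire permutation, so it lies in $C$ by Theorem~\ref{thm:main}. It maps $xu$ to $f(x)u$, and therefore
$f\in C$.
\end{proof}

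\section{Conclusion}\label{sec:concl}

On a two-element set, the closed classes of the Galois connection for permutations are now known up to finitely
many arities, and exactly when borrowed bits are allowed. Apart from affine structure, a set of reversible gates
can respect the Hamming weight, its residues, or a reversal of parity. It can act as a wire permutation near either
end of the cube, and it can commute with complementation near the ends or everywhere. All remaining obstructions
come from signs, which alone account for the uncountability of the lattice of borrow closed clones.

We have not estimated the arity from which Theorem~\ref{thm:main} holds. The proof of Lemma~\ref{lem:small} is
wasteful when $\alpha(h)$ is close to~$1$.

\begin{Prob}
Is there a constant $c$ such that, for clones generated by gates of arity at most~$k$, the conclusion of
Theorem~\ref{thm:main} holds for all $n\ge ck$?
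\end{Prob}

Our block and orbit lemmas use that the base set has two elements. Over larger sets, invariant subsets and
equivalence relations give further classes.

\begin{Prob}
Determine the maximal borrow closed clones on an arbitrary finite set, and find the analogue of frames.
\end{Prob}

\end{document}
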